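# Weight-monodromy for vanishing cycles and categories of singularities

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $W$ be a function on a smooth variety $Y$ over a $p$-adic field $K$. Its vanishing cohomology is a Galois representation of $K((t))$, the fraction field of a valuation ring of rank $2$. It therefore carries two monodromy operators, an arithmetic one $N_K$ and a geometric one $N_t$. Assume that $Y$ is open in a free GIT quotient of a vector space and that the critical locus is proper. We prove that $N_K+sN_t$ satisfies the weight-monodromy conjecture for all but finitely many $s$, with no hypothesis on the singularities of $W$. This gives the conjecture itself for vanishing cohomology with finite geometric monodromy, in particular for graded Landau-Ginzburg models and for oriented smooth proper critical loci. We also show that the limit case $s=\infty$ for isolated singularities, which we do not prove, would imply the conjecture for all smooth projective varieties.

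**Keywords:** vanishing cycles, Landau-Ginzburg models, dg categories of singularities, valuation rings of rank $2$, weight-monodromy conjecture, tilting

## Introduction

A Landau-Ginzburg model (LG model) is a pair $(Y,W)$, where $Y$ is a smooth variety and $W$ is a regular function on it. Its dg category of singularities $\mathbf{Sing}(Y,W)$ is a non-commutative space. A. Blanc, M. Robalo, B. Toën and G. Vezzosi showed that the $\ell$-adic cohomology of such a space is computed by vanishing cycles [BRTV]. M. Pippi extended their formula to sections of line bundles [Pi]. In the last chapter of [Pi] he also studied iterated vanishing cycles over the rank $2$ valuation ring $\mathbb C[[x]]+y\,\mathbb C((x))[[y]]$.

When the critical locus is proper, $\mathbf{Sing}(Y,W)$ is smooth and proper as a $2$-periodic dg category [Pr]. One then expects its cohomology to share the arithmetic properties of the cohomology of a smooth proper variety. Over a $p$-adic field $K$, a central property of this kind is Deligne's weight-monodromy conjecture.

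For varieties, the conjecture is known in equal characteristic [De, It1] and for surfaces [RZ, dJ]. P. Scholze proved it for set-theoretic complete intersections in toric varieties [Sch], and P. Wear adapted the method to abelian varieties [We]. D. Hansen and B. Zavyalov obtained a local version [HZ].

For an LG model there is an additional feature. Its vanishing cycles live over the arithmetic counterpart of Pippi's ring,
$$R=\mathcal O_K+t\,K[[t]]\subseteq K((t)).$$
The two steps of the valuation give two commuting nilpotent operators $N_K$ and $N_t$. The question is how they are related to Frobenius weights.

### What is in this paper

Section 1 fixes the notation and recalls the results on tilting that we use. In Section 2 we introduce *linear quotients*: open subsets of GIT quotients of vector spaces by connected reductive groups, over which the action is stable and free. Affine spaces, smooth projective toric varieties, Grassmannians and moduli of stable quiver representations are examples.

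Section 3 contains the main result. Write $\Phi_W$ for the complex of vanishing cycles. The superscripts $\mathrm{un}$ and $\neq1$ denote the unipotent and non-unipotent parts for the geometric monodromy.

**Theorem (3.5).** *Let $Y$ be a linear quotient over $K$ and let $W\in\mathcal O(Y)$. Let $\Sigma$ be a proper, open and closed subset of $\mathrm{Crit}(W)\cap W^{-1}(0)$. For all but finitely many $s\in\overline{\mathbb Q}_\ell$, the filtration by Frobenius weights is the monodromy filtration of $N_K+sN_t$, centered at $i$ on $H^i(\Sigma,\Phi_W)^{\neq1}$ and at $i+1$ on $H^i(\Sigma,\Phi_W)^{\mathrm{un}}$.*

The critical locus may be singular, non-reduced and of any dimension, and $W$ need not be proper. In Section 4 we consider situations where $N_t=0$.

**Corollary (4.1, 4.2).** *If $W$ is homogeneous of positive degree for a $\mathbb G_m$-action on $Y$, then $H^*(\Sigma,\Phi_W)$ satisfies the weight-monodromy conjecture. If $\Sigma$ is the whole critical locus, this determines the weight-monodromy behaviour of the $\ell$-adic realization of $\mathbf{Sing}(Y,W)$.*

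**Corollary (4.3).** *Let $X$ be a smooth proper connected component of the critical scheme of $W$, with $\omega_X\simeq\omega_Y|_X$. Then $X$ satisfies the weight-monodromy conjecture.*

Here $X$ is cut out by $\dim Y$ equations whatever its dimension, so it is not presented as a complete intersection.

We do not prove the weight-monodromy conjecture in general. Section 5 locates the remaining difficulty: the conjecture would follow from the limit case $s=\infty$ of Theorem 3.5 for isolated critical points of polynomials (Theorem 5.2).

Three ideas in the proof come from elsewhere. The passage to characteristic $p$ is Scholze's, although we apply it to singular hypersurfaces. The passage from a reductive group to its maximal torus is the abelianization of G. Ellingsrud - S. A. Strømme and S. Martin [ES, Ma]. The comparison of a formal fiber with a $p$-adically close one is in the spirit of M. Kisin's work [Ki].

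## 1. Preliminaries and notation

Nothing in this section is new.

### Some notation

- $K$ is a finite extension of $\mathbb Q_p$, with uniformizer $\varpi$ and residue field $\mathbb F_q$.
- $\ell\neq p$ is a prime and $\Lambda=\overline{\mathbb Q}_\ell$. We fix a generator of $\mathbb Z_\ell(1)$.
- $G_E$ is the absolute Galois group of a field $E$. Representations are continuous and finite dimensional over $\Lambda$.
- Varieties are separated and of finite type. Their cohomology is taken after base change to an algebraic closure, with coefficients in $\Lambda$ unless otherwise stated.

### Reminders on pure representations

Let $E$ be a local field of residue characteristic $p$ and let $V$ be a representation of $G_E$. Let $N$ be its monodromy operator and $\varphi$ a lift of the geometric Frobenius. Assume that the eigenvalues of $\varphi$ are Weil numbers of integral weights, and let $V_m$ be the sum of the generalized eigenspaces of weight $m$. Then $NV_m\subseteq V_{m-2}$.

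**Definition 1.1.** $V$ is *pure of weight $w$* if $N^j:V_{w+j}\to V_{w-j}$ is bijective for all $j\geq0$.

This does not depend on $\varphi$ and can be checked on an open subgroup. A direct sum is pure of weight $w$ if and only if its summands are. The weight-monodromy conjecture asserts that $H^i(X)$ is pure of weight $i$ for $X$ smooth and proper. It holds if $E$ has characteristic $p$ [De, It1].

Let $L$ be the completion of $K(\varpi^{1/p^\infty})$. This is a perfectoid field, and tilting identifies $G_L$ with $G_{\mathbb F_q((u))}$. The subgroup $G_L\subseteq G_K$ surjects onto the quotient $\mathbb Z_\ell(1)\rtimes\hat{\mathbb Z}$ of $G_K$. Hence the purity of a representation of $G_K$ can be checked on any open subgroup of $G_L$.

**Definition 1.2.** A morphism of representations of an open subgroup of $G_K$ *factors through weight $w$* if, after restriction to some open subgroup of $G_L$, it factors through a pure representation of weight $w$.

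**Remark 1.3.** This property is preserved by finite direct sums and by composition with arbitrary morphisms on either side. If the identity of $V$ has it, then $V$ is pure of weight $w$, being a retract of a pure representation.

### Reminders on tilting

Let $L'$ be a finite extension of $L$. Let $P$ be a smooth projective split toric variety over $L'$, and let $P^\flat$ be the toric variety over $L'^\flat$ with the same fan.

**Theorem 1.4** ([Sch, Theorem 8.5, Propositions 8.6 and 8.7, Corollary 8.8]). *There is a continuous map $\pi:|P^{\flat,\mathrm{ad}}|\to|P^{\mathrm{ad}}|$, underlying a morphism of étale topoi that is compatible with restriction to open subsets and with the Galois actions. It has the following properties.*

1. *It induces an isomorphism $H^*(P)\simeq H^*(P^\flat)$.*
2. *If $Z\subseteq P$ is a hypersurface and $\widetilde Z$ is an open neighbourhood of $Z^{\mathrm{ad}}$, then $\pi^{-1}(\widetilde Z)$ contains a closed subvariety of $P^\flat$ of dimension $\dim Z$. It can be chosen to be defined over any given dense subfield of $L'^\flat$.*

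**Theorem 1.5** ([Hu, Theorem 3.6], see also [It2]). *Every closed subvariety $Z\subseteq P$, smooth or not, has an open neighbourhood $\widetilde Z\subseteq P^{\mathrm{ad}}$ such that restriction from $\widetilde Z$ to $Z$ is an isomorphism on geometric cohomology with coefficients in $\mathbb Z/\ell^m$, for all $m$.*

## 2. Hypersurfaces in linear quotients

### What is in this section

The fibers of $W$ are not proper, so their cohomology need not be pure. We show that the map from their compactly supported cohomology to their cohomology factors through a pure representation.

### The toric case

**Proposition 2.1.** *Let $U$ be a smooth locally closed subvariety of pure codimension $1$ in a smooth projective toric variety $P$ over $K$. Then $H^i_c(U)\to H^i(U)$ factors through weight $i$.*

*Proof.* We follow the proof of [Sch, Theorem 9.6]. After a finite extension we may assume that $P$ is split and that $U$ is geometrically connected, of dimension $n$. Let $Z$ be its closure. Choose $\widetilde Z$ as in Theorem 1.5 and a subvariety of $\pi^{-1}(\widetilde Z)$ as in Theorem 1.4. We may take the latter to be defined over a local field of characteristic $p$.

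After another finite extension, one of its components has a smooth projective, geometrically connected alteration $Z'$ of dimension $n$ [dJ]. Pulling back along $\pi$ gives a ring homomorphism
$$\rho:H^*(Z)\simeq H^*(\widetilde Z)\longrightarrow H^*(Z'),$$
which is equivariant for an open subgroup of $G_L$.

The composite $H^{2n}(P)\to H^{2n}(Z)\to H^{2n}(Z')$ is identified with the pullback $H^{2n}(P^\flat)\to H^{2n}(Z')$. This pullback does not kill the $n$-th power of an ample class. Since $H^{2n}(Z)$ has dimension $1$, there is a constant $c\neq0$ such that
$$\int_{Z'}\rho(x)\rho(y)=c\int_Zxy,\qquad x\in H^i(Z),\ y\in H^{2n-i}(Z).$$
Thus the map $H^i(Z)\to H^{2n-i}(Z)^\vee(-n)$ defined by the cup product factors through $H^i(Z')$, which is pure of weight $i$.

By Poincaré duality on $U$, the map in the statement is the composite
$$H^i_c(U)\to H^i(Z)\to H^{2n-i}(Z)^\vee(-n)\to H^{2n-i}_c(U)^\vee(-n)\simeq H^i(U).\qquad\square$$

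### From a torus to a reductive group

**Definition 2.2.** Let $G$ be a split connected reductive group, $A$ a representation of $G$ and $\theta$ a character. Let $A^s(G)$ be the $\theta$-stable locus. A *linear quotient* is a variety $Y=A^\circ/G$, where $A^\circ\subseteq A^s(G)$ is a $G$-stable open subset on which $G$ acts freely.

If $Y$ is a linear quotient, so is the total space of the vector bundle on $Y$ attached to any representation of $G$. In particular, so is $Y\times\mathbb A^1$.

**Lemma 2.3.** *Let $T\subseteq B\subseteq G$ be a maximal torus and a Borel subgroup, and put $r=\dim G/B$. Let $Q\to U$ be a $G$-torsor and let $f:Q/T\to U$ be the projection. There are morphisms*
$$\Lambda(-r)[-2r]\longrightarrow Rf_!\Lambda\longrightarrow Rf_*\Lambda\longrightarrow\Lambda(-r)[-2r],$$
*the middle one being the canonical map, whose composite is an isomorphism.*

*Proof.* Factor $f$ as $Q/T\xrightarrow{a}Q/B\xrightarrow{b}U$. Étale locally, $a$ is a projection with fiber $B/T\simeq\mathbb A^r$. Hence $Ra_!\Lambda\simeq\Lambda(-r)[-2r]$ and $Ra_*\Lambda\simeq\Lambda$. The morphism $b$ is smooth and proper of relative dimension $r$. Define the first arrow by the unit $\Lambda\to Rb_*\Lambda$ and the last one by the trace of $b$.

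The composite is a locally constant scalar. As $f$ is étale locally trivial, we can compute it on a geometric fiber, and hence over $\mathbb C$. There it is the self-intersection number in $G/T$ of the orbit of a compact form of $G$, because this orbit is a $C^\infty$ section of $G/T\to G/B$. The orbit is totally real of half the real dimension, so its normal bundle is isomorphic to its tangent bundle. The scalar is therefore $\pm\chi(G/B)\neq0$. $\square$

**Proposition 2.4.** *Let $U$ be a smooth locally closed subvariety of pure codimension $1$ in a linear quotient $Y$. Then $H^i_c(U)\to H^i(U)$ factors through weight $i$.*

*Proof.* By the Hilbert-Mumford criterion, $A^s(G)\subseteq A^s(T)$. Choose a basis of $A$ made of $T$-eigenvectors. The locus of $A^s(T)$ where $T$ acts freely is stable under the diagonal torus. Its quotient by $T$ is a smooth quasi-projective toric variety, so it has a smooth projective toric compactification. This compactification contains $A^\circ/T$ as an open subset.

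Let $U_T\subseteq A^\circ/T$ be the preimage of $U$. By Proposition 2.1, the middle arrow of
$$H^i_c(U)(-r)\to H^{i+2r}_c(U_T)\to H^{i+2r}(U_T)\to H^i(U)(-r)$$
factors through weight $i+2r$. The outer arrows are those of Lemma 2.3, so the composite is a non-zero multiple of the canonical map. $\square$

## 3. Iterated vanishing cycles

### What is in this section

We introduce the two monodromy operators and compare the fiber over $K((t))$ with a fiber over a $p$-adically small number. We then prove the main theorem.

### The base ring

The ring $R=\mathcal O_K+tK[[t]]$ has three prime ideals, with residue fields $\mathbb F_q$, $K$ and $F=K((t))$. A compatible system of roots of $t$ gives a decomposition
$$G_F\simeq I\rtimes G_K,\qquad I=\hat{\mathbb Z}(1).$$

Let $V$ be a representation of $G_F$. By Grothendieck's monodromy theorem, both $I$ and the inertia group of $K$ act quasi-unipotently. Denote their logarithms by $N_t$ and $N_K$. They commute, because the inertia group of $K$ acts trivially on $\mathbb Z_\ell(1)$. The generalized eigenspaces of $I$ give a $G_F$-stable decomposition $V=V^{\mathrm{un}}\oplus V^{\neq1}$.

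Fix a Frobenius lift $\varphi\in G_K$ and define $V_m$ as in Section 1. Both $N_t$ and $N_K$ lower weights by $2$.

**Definition 3.1.** $V$ is *generically pure of weight $w$* if the eigenvalues of $\varphi$ are Weil numbers of integral weights and, for all but finitely many $s\in\Lambda$, the maps
$$(N_K+sN_t)^j:V_{w+j}\to V_{w-j},\qquad j\geq0,$$
are bijective.

**Remark 3.2.** The determinants are polynomials in $s$, so it suffices to find one such $s$. The property passes to direct summands for any open subgroup of $G_F$. If $N_t=0$, it says that $V$ is a pure representation of $G_K$.

### Specialization to a small value of $t$

**Lemma 3.3.** *Let $S\subseteq\mathbb A^1_K\smallsetminus\{0\}$ be a dense open subset and let $f:\mathcal L_1\to\mathcal L_2$ be a morphism of lisse $\Lambda$-sheaves on $S$. Assume that the stalk of $f$ at every closed point factors through weight $w$. Let $V$ be a representation of $G_F$ whose identity factors as*
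$$V\to\mathcal L_{1,\bar F}\xrightarrow{f}\mathcal L_{2,\bar F}\to V.$$
*Then $V$ is generically pure of weight $w$.*

*Proof.* Choose a lattice in $\mathcal L_1\oplus\mathcal L_2$ and a finite étale cover $C\to S$ that trivializes it modulo $\ell^2$. There are a finite extension $K'/K$ and a point of $C$ with values in $K'((z))$ lying over $t=z^m$.

A finite set of generators of $\mathcal O(C)$ is then given by algebraic Laurent series in $z$. Such series converge on a small punctured $p$-adic disc. Putting $z=\varpi^M\tau$ with $M\gg0$, we obtain a morphism
$$\mathcal U=\mathrm{Spec}\,\mathcal O_{K'}[[\tau]][1/p\tau]\longrightarrow C.$$

The pullbacks of the $\mathcal L_i$ to $\mathcal U$ have pro-$\ell$ monodromy. Let $\varpi'$ be a uniformizer of $K'$. By Abhyankar's lemma, these pullbacks are representations of
$$\Gamma=\mathbb Z_\ell(1)^2\rtimes\hat{\mathbb Z},$$
where the two copies of $\mathbb Z_\ell(1)$ correspond to the $\ell$-power roots of $\varpi'$ and of $\tau$. Both copies act quasi-unipotently and trivially modulo $\ell^2$, hence unipotently. Let $N_1$ and $N_2$ be their logarithms.

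Consider two points of $\mathcal U$.

- *The point $\mathrm{Spec}\,K'((\tau))$.* Its Galois group is open in $G_F$ and surjects onto $\Gamma$. Hence $V$ is a representation of $\Gamma$ and the given factorization is $\Gamma$-equivariant. Since $t=(\varpi^M\tau)^m$, the operator $N_t$ is a non-zero multiple of $N_2$, and $N_K=cN_1+c'N_2$ with $c\neq0$.
- *The point $\tau=\varpi'$.* It maps to a closed point of $S$ and defines a homomorphism $\sigma:G_{K'}\to\Gamma$. The monodromy operator of $\sigma^*V$ is $N_1+N_2$.

By the hypothesis on $f$ and Remark 1.3, $\sigma^*V$ is pure of weight $w$. Moreover, $N_1+N_2$ is a non-zero multiple of $N_K+sN_t$ for some $s$.

It remains to compare the Frobenius lifts at the two points. After replacing them by suitable positive powers, they have the same image in $\hat{\mathbb Z}$. They then act on $V$ by $\psi$ and $\exp(n)\psi$, where $n\in\Lambda N_1+\Lambda N_2$. We have $\psi n\psi^{-1}=\lambda n$ with $\lambda\neq1$, so these two operators are conjugate by $\exp(n/(1-\lambda))$. This element commutes with $N_1$ and $N_2$. We conclude by Remark 3.2. $\square$

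### Adding a square

For an LG model $(Y,W)$ over $K$, let $\Psi_W$ be the complex of nearby cycles on $Y_0=W^{-1}(0)$ and put $\Phi_W=\mathrm{cofib}(\Lambda\to\Psi_W)$. The complex $\Phi_W$ is supported on $\mathrm{Crit}(W)\cap Y_0$.

Let $\chi$ be the quadratic character of $G_F$ defined by $\sqrt t$. We use the Thom-Sebastiani theorem in the form given by L. Illusie [Il]. For a proper, open and closed subset $\Sigma\subseteq\mathrm{Crit}(W)\cap Y_0$, it provides a canonical isomorphism
$$H^{i+1}(\Sigma\times0,\Phi_{W+z^2})\simeq H^i(\Sigma,\Phi_W)*\chi,\tag{3.1}$$
where $*$ is the local convolution.

The functor $-*\chi$ is exact and commutes with tensor products by representations of $G_K$. It satisfies $\Lambda*\chi=\chi$. In characteristic $0$, there is also an isomorphism $V*\chi\simeq V\otimes\chi$ of $I$-modules, functorial in the $I$-module $V$; this is the classical Thom-Sebastiani formula. It need not respect the action of $G_K$, which is the reason for the next lemma.

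**Lemma 3.4.** *Assume that $I$ acts unipotently on $V$. If $V*\chi$ is generically pure of weight $w$, then so is $V$.*

*Proof.* Choose $m$ with $N_t^m=0$. Let
$$\mathfrak A=\bigoplus_{k<m}\Lambda(k)$$
be the quotient of the completed group algebra of $\mathbb Z_\ell(1)$ by the $m$-th power of the augmentation ideal. Let $I$ act on it by multiplication and $G_K$ by conjugation.

We have $V=\mathfrak A\otimes_{\mathfrak A}V$, where $I$ acts through the first factor only. This presents $V$ as the cokernel of a map between tensor products of $\mathfrak A$ with representations of $G_K$. Therefore
$$V*\chi=(\mathfrak A*\chi)\otimes_{\mathfrak A}V.$$

Forgetting $G_K$, the $\mathfrak A$-module $\mathfrak A*\chi$ is $I$-equivariantly isomorphic to $\mathfrak A\otimes\chi$. So $V*\chi$ is $V\otimes\chi$, with the action of $G_K$ twisted by a cocycle with values in $\mathfrak A^\times$. Since $\Lambda*\chi=\chi$, this cocycle has augmentation $1$. Its logarithm defines a class in $\bigoplus_{0<k<m}H^1(K,\Lambda(k))$.

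As $\ell\neq p$, these groups vanish for $k\geq2$, and $H^1(K,\Lambda(1))$ is spanned by the Kummer class of $\varpi$. Up to isomorphism, the twist therefore replaces $N_K$ by $N_K+cN_t$ and $\varphi$ by $\exp(c'N_t)\varphi$. The first change translates the parameter $s$. The second is undone by a conjugation, as at the end of the previous proof. $\square$

### The main theorem

**Theorem 3.5.** *Let $Y$ be a linear quotient over $K$, let $W\in\mathcal O(Y)$, and let $\Sigma$ be a proper, open and closed subset of $\mathrm{Crit}(W)\cap W^{-1}(0)$. Then:*

1. *$H^i(\Sigma,\Phi_W)^{\neq1}$ is generically pure of weight $i$;*
2. *$H^i(\Sigma,\Phi_W)^{\mathrm{un}}$ is generically pure of weight $i+1$.*

*In particular, every direct summand of either one on which $N_t$ vanishes is pure of the indicated weight.*

*Proof.* (1) Choose an open immersion $j:Y\to\overline Y$ into a variety that is proper over $\mathbb A^1$. There are natural morphisms
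$$j_!\Psi_W\to\Psi(j_!\Lambda)\to\Psi(Rj_*\Lambda)\to Rj_*\Psi_W.$$
Their composite restricts to the identity on $Y_0$, so it is the canonical map. By proper base change we obtain $G_F$-equivariant morphisms
$$H^i_c(Y_0,\Psi_W)\to H^i_c(Y_{\bar F})\to H^i(Y_{\bar F})\to H^i(Y_0,\Psi_W),$$
whose composite forgets the supports.

The group $I$ acts trivially on the constant sheaf, so $\Phi_W^{\neq1}\simeq\Psi_W^{\neq1}$. This is a direct summand of $\Psi_W$ supported on the critical locus. Its part supported on $\Sigma$ is again a direct summand. On this summand, forgetting the supports is an isomorphism, because $\Sigma$ is proper. Hence the identity of $V=H^i(\Sigma,\Phi_W)^{\neq1}$ factors as
$$V\to H^i_c(Y_{\bar F})\to H^i(Y_{\bar F})\to V.\tag{3.2}$$

By generic smoothness and generic base change, there is a dense open subset $S\subseteq\mathbb A^1\smallsetminus\{0\}$ with the following properties: $W$ is smooth over $S$, and the sheaves $R^iW_!\Lambda$ and $R^iW_*\Lambda$ are lisse on $S$ and commute with base change.

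At a closed point $a\in S$, the stalk of $R^iW_!\Lambda\to R^iW_*\Lambda$ is the map $H^i_c(Y_a)\to H^i(Y_a)$. The fiber $Y_a$ is empty or is a smooth hypersurface in a linear quotient. So this map factors through weight $i$ by Proposition 2.4. Now apply Lemma 3.3 to (3.2).

(2) Apply (1) to the LG model $(Y\times\mathbb A^1,W+z^2)$ and to $\Sigma\times0$. By (3.1), the representation $H^i(\Sigma,\Phi_W)^{\mathrm{un}}*\chi$ is a direct summand of $H^{i+1}(\Sigma\times0,\Phi_{W+z^2})^{\neq1}$. It is therefore generically pure of weight $i+1$, and we conclude by Lemma 3.4. $\square$

**Remark 3.6.** The last assertion of the theorem is useful even when $N_t\neq0$. Group the Frobenius eigenvalues into classes modulo roots of unity and powers of $q$. Each class defines a direct summand for an open subgroup of $G_F$. This summand is pure whenever the class does not occur in the image of $N_t$.

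## 4. Categories of singularities and smooth critical loci

### What is in this section

We give two sets of geometric hypotheses under which $N_t=0$. We keep the notation of Theorem 3.5.

### Graded LG models

**Corollary 4.1.** *Assume that $\mathbb G_m$ acts on $Y$ and that $W(\lambda y)=\lambda^dW(y)$ for some $d\geq1$. Then $H^i(\Sigma,\Phi_W)^{\neq1}$ is pure of weight $i$ and $H^i(\Sigma,\Phi_W)^{\mathrm{un}}$ is pure of weight $i+1$.*

*Proof.* The action trivializes the family $W$ over the $d$-fold cover of $\mathbb G_m$. Hence $N_t=0$ on $H^i(Y_{\bar F})$, and so on the non-unipotent part by (3.2).

The same holds for $W+z^2$, using the action $(y,z)\mapsto(\lambda^2y,\lambda^dz)$. By (3.1), $N_t=0$ on the unipotent part too. Now apply Theorem 3.5. $\square$

**Corollary 4.2.** *Assume moreover that $W$ is flat and that its critical locus is proper. Let $\mathcal H^j$ be the $j$-th geometric cohomology group of the $\ell$-adic realization of $\mathbf{Sing}(Y,W)$. There is an exact sequence*
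$$0\to V'\to\mathcal H^j\to V''\to0$$
*of representations of $G_K$, with $V'$ pure of weight $j+1$ and $V''$ pure of weight $j$.*

*Proof.* By homogeneity, $W$ vanishes on $\Sigma=\mathrm{Crit}(W)$. The comparison theorem of [BRTV], in the sheaf-theoretic form of [Pi, Chapter 3], identifies the realization with $\bigoplus_m\Phi_W^{hI}(m)[2m-1]$. Thus
$$\mathcal H^j=\bigoplus_mH^{j-1+2m}(\Sigma,\Phi_W^{hI})(m).$$
Since $N_t=0$, the Hochschild-Serre spectral sequence gives
$$0\to H^{i-1}(\Sigma,\Phi_W)^{\mathrm{un}}(-1)\to H^i(\Sigma,\Phi_W^{hI})\to H^i(\Sigma,\Phi_W)^{\mathrm{un}}\to0.$$
By Corollary 4.1, the outer terms are pure of weights $i+2$ and $i+1$. Take $i=j-1+2m$, twist by $m$ and sum over $m$. $\square$

The term $V'$ comes from the cohomology of the punctured disc. It is already present for $W=uv$ on $\mathbb A^2$.

### Smooth critical loci

Let $X$ be a smooth proper connected component of the scheme $\{dW=0\}$. The Hessian of $W$ is a non-degenerate quadratic form on the normal bundle $\mathcal N$ of $X$. Let $\epsilon$ be the rank one local system of its orientations. Since $X$ is proper, $\epsilon$ is geometrically trivial if $\det\mathcal N$ is trivial, that is, if $\omega_X\simeq\omega_Y|_X$.

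**Corollary 4.3.** *The representation $H^i(X,\epsilon)$ is pure of weight $i$ for all $i$. In particular, $X$ satisfies the weight-monodromy conjecture if $\omega_X\simeq\omega_Y|_X$ or if $H^1(X,\mathbb Z/2)=0$.*

*Proof.* After a finite extension, we may assume that $X$ is geometrically connected. Then $W$ is constant on $X$, and we may assume that it vanishes there. Adding a square if necessary, we may also assume that $X$ has odd codimension $2e+1$.

Étale locally along $X$, the function $W$ is a non-degenerate quadratic form in the normal coordinates. By [SGA7, Exposé XV], the restriction of $\Phi_W$ to $X$ is $\epsilon(-e)[-2e]$, up to a character of $G_F$ of order $2$ that is non-trivial on $I$. Apply Theorem 3.5 (1) in degree $i+2e$. $\square$

**Example 4.4.** Consider a quiver with potential, together with a dimension vector and a stability condition. The moduli space $Y$ of stable representations of the quiver is a linear quotient. The critical locus of the trace of the potential is the moduli space of stable representations of the Jacobi algebra.

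Theorem 3.5 applies to the vanishing cohomology of any proper connected component of the latter, after subtracting the critical value. If the potential is homogeneous, Corollary 4.1 applies as well.

**Example 4.5.** Let $\sigma$ be a section of a vector bundle $\mathcal E$ attached to a representation of $G$. Let $X$ be a proper component of its zero locus along which it is transversal. Then $X$ is a component of the critical scheme of $\langle\sigma,-\rangle$ on the total space of $\mathcal E^\vee$, with normal bundle $\mathcal E\oplus\mathcal E^\vee$. This is the special case of Corollary 4.3 in which the potential is linear along the fibers.

## 5. Some remarks on the hypothesis $N_t=0$

For a general $W$, let $M_\bullet$ be the monodromy filtration of $N_t$, centered at $0$. If $V$ is one of the representations of Theorem 3.5, of weight $w$, one expects $\mathrm{gr}^M_jV$ to be pure of weight $w+j$. We call this the case $s=\infty$. It does not follow formally from generic purity.

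**Example 5.1.** Let $V=V_1\oplus V_{-1}$, with both summands of dimension $2$. Define maps $V_1\to V_{-1}$ by
$$N_t=\begin{pmatrix}1&0\\0&0\end{pmatrix},\qquad N_K=\begin{pmatrix}0&1\\1&0\end{pmatrix}.$$
Then $\det(N_K+sN_t)=-1$ for all $s$. However, $\mathrm{gr}^M_0V$ has Frobenius weights $\pm1$ and $N_K$ acts on it by zero.

We do not know how to exclude this behaviour. The following result shows that doing so for isolated singularities would already settle the whole conjecture.

**Theorem 5.2.** *Assume that, over every finite extension of $\mathbb Q_p$ and for every polynomial $W$ in $m$ variables with $W(0)=0$ and an isolated critical point at the origin, the representation $\mathrm{gr}^M_0H^{m-1}(\{0\},\Phi_W)^{\mathrm{un}}$ is pure of weight $m$. Then the weight-monodromy conjecture holds for all smooth projective varieties over finite extensions of $\mathbb Q_p$.*

*Proof.* We allow finite extensions of $K$ throughout. Let $X$ be smooth, projective and geometrically connected of dimension $n\geq1$. We argue by induction on $n$. By the Lefschetz theorems and duality, it suffices to treat $H^n(X)$. By resolution of singularities and the blow-up formula, we may replace $X$ by any smooth projective birational model.

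*The singularity.* Choose a hypersurface $\{g=0\}\subseteq\mathbb P^{n+1}$ of degree $d\geq2$ that is birational to $X$. Let $h$ be a general form of degree $d+1$ and put $W=g+h$ on $\mathbb A^{n+2}$. By Bertini's theorem, $Z=\{W=0\}$ has an isolated singularity at the origin.

The exceptional divisor of the blow-up of $Z$ at the origin is $\{g=0\}$, so the blow-up is smooth at the generic point of this divisor. Hence $Z$ has a resolution whose exceptional divisor $\bigcup E_a$ has strict normal crossings, with $E_1$ birational to $X$.

*The link.* Let $\mathsf L$ be the link of the singularity, and write $\mathrm{gr}$ for the graded pieces of the geometric weight filtration. The group $\mathrm{gr}_nH^n(\mathsf L)$ is the middle cohomology of the complex
$$\bigoplus_aH^{n-2}(E_a)(-1)\to\bigoplus_aH^n(E_a)\to\bigoplus_{a<b}H^n(E_a\cap E_b).\tag{5.1}$$

Put $V=H^{n+1}(\{0\},\Phi_W)^{\mathrm{un}}$. The Gysin and Wang sequences give an isomorphism
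$$H^n(\mathsf L)(-1)\simeq\ker(N_t|V),$$
compatible with the Galois actions and the weight filtrations. The weight filtration of $V$ is $M_\bullet$, centered at $n+2$ [St].

Therefore $\mathrm{gr}_nH^n(\mathsf L)(-1)$ is the primitive part of $\mathrm{gr}^M_0V$, which is a Galois-stable direct summand. By assumption, the middle cohomology of (5.1) is pure of weight $n$.

*Conclusion.* The outer terms of (5.1) are pure of weight $n$ by induction. Its differentials are algebraic correspondences between smooth projective varieties in characteristic $0$. By the semisimplicity of André's category of motives [An], the complex splits equivariantly for an open subgroup of $G_K$.

The middle term is thus the direct sum of the middle cohomology and of direct summands of the outer terms. In particular, $H^n(E_1)$ is pure of weight $n$. $\square$
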